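\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FA}{\mathrm{A}}
\newcommand{\FB}{\mathrm{B}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Wst}{\mathrm{W}^*}
\newcommand{\ptens}{\mathbin{\widehat{\otimes}}}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Op}{\mathbb{O}_p}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Operator amenability of $\FB(G)$: a short proof]{Operator amenability of Fourier--Stieltjes algebras via compact open subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

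\begin{abstract}
V.\ Runde and N.\ Spronk found a class of non-compact groups $G=K\ltimes A$ whose Fourier--Stieltjes algebra $\FB(G)$ is operator amenable with constant exactly $5$. We give a short proof of their theorem, in its full generality, from textbook facts. Every group in the class is a directed union of compact open subgroups, and so an approximate diagonal for $\FB(G)$ can be pasted together from those of two compact groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and context}
The Fourier algebra $\FA(G)$ and the Fourier--Stieltjes algebra $\FB(G)$ of a locally compact group $G$, both due to P.\ Eymard \cite{eymard}, are the dual counterparts of the group algebra and the measure algebra. Z.-J.\ Ruan \cite{ruan} proved that operator amenability of $\FA(G)$ is equivalent to amenability of $G$. The measure algebra, by contrast, can be amenable only for discrete $G$ \cite{dgh}, which suggested that $\FB(G)$ can be operator amenable only for compact $G$. V.\ Runde and N.\ Spronk \cite{rs1} confirmed this when the operator amenability constant is less than $5$. In \cite[Theorem 2.3]{rs2} they then showed that the value $5$ is attained by a class of non-compact semidirect products $K\ltimes A$, which includes groups studied by L.\ Baggett \cite{baggett} and by G.\ Mauceri and M.\ A.\ Picardello \cite{mp}.

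Their proof first decomposes $\FB(G)$, using results of K.\ F.\ Taylor \cite{taylor} and G.\ Arsac \cite{arsac}. It then takes approximate diagonals of norm one for $\FA(K)$ and $\FA(G)$ from the proof of Ruan's theorem. These are combined, following B.\ E.\ Johnson \cite{johnson}, by an iterated limit over a product of directed sets. The lower bound is \cite[Theorem 3.2]{rs1}, whose proof passes through the weakly almost periodic compactification. The later papers \cite{ghs,spronk} quote the upper bound from \cite{rs2}, and obtain lower bounds by mapping onto semilattice algebras.

In this note, we prove the same theorem without appealing to any of these results. The added ingredient is that the hypotheses force $G$ to be a directed union of compact open subgroups $H$. On $H$, we are dealing with a compact group. Off a large $H$, an element of $\FB(G)$ is close to a function on the compact group $K$. Since the indicator functions of $H$ and $G\setminus H$ are complementary idempotents, approximate diagonals for $H$ and $K$ can be placed side by side. There are no cross terms and no iterated limit, and the norm is at most $1+2^2=5$. Only the compact case of Ruan's theorem is needed, and we prove it in a few lines. The lower bound comes from evaluating a single functional.

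Several ideas are borrowed. Joining a diagonal of the ideal to a cut-down diagonal of the quotient is the plan of \cite{johnson,rs2}; what we add is that the cut can be made by an idempotent. Our lower bound is a condensed form of the computation for the two-element semilattice in \cite[Theorem 2.2]{ghs}; see also \cite[Lemma 3.2]{rs2}. Other debts are noted where they arise.

The proof is complete in Section \ref{sec:main}. Section \ref{sec:padic} is a supplement, in which the $p$-adic examples are treated without computing their dual spaces. We do not revisit the results of \cite{rs2} on the spine of $\FB(G)$.

\subsection{Definitions and notation}
All representations are continuous and unitary, $e$ is the identity of a group, and $1_E$ is the indicator function of a set $E$. The algebra $\FB(G)$ consists of the coefficients $u=\ip{\pi(\cdot)\xi}{\eta}$ of representations of $G$. It is the dual of $\Cst(G)$ and the predual of $\Wst(G)=\Cst(G)^{**}$. We have $\norm{u}\le\norm{\xi}\norm{\eta}$, and $\norm{u}=u(e)$ if $u$ is positive definite. The coefficients of the left regular representation form the closed ideal $\FA(G)$. The compactly supported elements of $\FB(G)$ form a dense subspace $\FA_c(G)$ of $\FA(G)$. Composition with a continuous homomorphism and extension by zero from an open subgroup are contractions between Fourier--Stieltjes algebras. For all of this, see \cite{eymard}.

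We need one fact about operator spaces: the operator projective tensor product $\FB(G)\ptens\FB(G)$ is the predual of $\Wst(G)\vtens\Wst(G)$ \cite[Theorem 7.2.4]{er}. It is therefore, isometrically, the closed linear span in $\FB(G\times G)$ of the functions $(u\otimes v)(s,t)=u(s)v(t)$. If $G$ is compact, this span is all of $\FB(G\times G)$ by the Peter--Weyl theorem. For $u\in\FB(G)$ and $w\in\FB(G\times G)$, write
\[
  m(w)(s)=w(s,s)\qquad\text{and}\qquad [u,w](s,t)=\bigl(u(s)-u(t)\bigr)\,w(s,t).
\]
An \emph{approximate diagonal} for $\FB(G)$ is a bounded net $(w_\alpha)$ in $\FB(G)\ptens\FB(G)$ such that, in norm, $m(w_\alpha)\to1$ and $[u,w_\alpha]\to0$ for every $u\in\FB(G)$. The algebra $\FB(G)$ is \emph{operator amenable} precisely when such a net exists \cite[Proposition 2.4]{ruan}. Its \emph{operator amenability constant} is the infimum of $\limsup_\alpha\norm{w_\alpha}$ over all approximate diagonals.

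\section{Operator amenability of $\FB(K\ltimes A)$}\label{sec:main}

Throughout, $G=K\ltimes A$ is a non-compact, locally compact group with quotient map $q:G\to K$. In this section we assume, as in \cite{rs2}, that
\begin{enumerate}
\item $K$ is compact, $A$ is abelian, and both are second countable;\footnote{The word used in \cite{rs2} is ``separable''. Reading it as ``having a countable dense subset'' gives the same class. Indeed, by (2) and the Gelfand--Raikov theorem, countably many continuous functions then separate the points of $G$, so $G$ is metrizable.}
\item the dual space $\widehat G$ is countable, and each of its members either factors through $q$ or is contained in the left regular representation.
\end{enumerate}
Non-compactness is a tacit hypothesis of \cite[Theorem 2.3]{rs2} and is used in its proof. For compact groups the constant is $1$, by Lemma \ref{lem:compact} below.

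We begin with the decomposition \cite[Proposition 2.1]{rs2}, which for $\Op^\times\ltimes\Qp$ goes back to \cite{mauceri,walter}. We derive it by a standard use of Choquet's theorem: each point of a metrizable compact convex set is the barycentre of a probability measure on the extreme points \cite[\S3]{phelps}.

\begin{proposition}\label{prop:decomp}
We have $\FB(G)=\FA(K)\circ q\oplus_{\ell^1}\FA(G)$.
\end{proposition}

\begin{proof}
Let $z\in\Wst(G)$ be the projection onto the $A$-fixed vectors. It is central because $A$ is normal, so $\FB(G)=z\cdot\FB(G)\oplus_{\ell^1}(1-z)\cdot\FB(G)$. The first summand is $\FA(K)\circ q$. The second contains $\FA(G)$, because the non-compact group $A$ fixes no non-zero vector of $\Ltwo(G)$. Thus $X=\FA(K)\circ q\oplus_{\ell^1}\FA(G)$ is a closed subspace of $\FB(G)$, and it is separable by (1).

The positive definite functions in the unit ball of $\FB(G)$ form a weak$^*$ compact, metrizable convex set $S$ that spans $\FB(G)$. Its extreme points are coefficients of irreducible representations, so they lie in $X$ by (2). By Choquet's theorem, each $u\in S$ is a weak$^*$ integral $\int_{\operatorname{ex}S}v\,d\mu(v)$ with $\mu$ a probability measure. Closed balls are weak$^*$ closed and $X$ is separable, so the inclusion $\operatorname{ex}S\to X$ is Borel measurable. The integral is therefore a Bochner integral in $X$, and $u\in X$.
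\end{proof}

The next lemma is the source of the simplification. Its proof opens with the first step of Mackey's analysis of semidirect products.

\begin{lemma}\label{lem:union}
Every compact subset of $G$ lies in a compact open subgroup.
\end{lemma}

\begin{proof}
Give a $K$-orbit $O\subseteq\widehat A$ its invariant probability measure. Let $K$ act on $\Ltwo(O)$ by translation, and let $a\in A$ act as multiplication by $\chi\mapsto\chi(a)$. This representation of $G$ is irreducible, since an operator commuting with $A$ is a multiplication operator and $K$ is transitive on $O$. Its restriction to $A$ has spectrum $O$. So, by (2), there are only countably many orbits. For each $a\in A$, the continuous function $\chi\mapsto\max_{k\in K}|\chi(kak^{-1})-1|$ is constant on orbits. It thus has countable range, and vanishes on the identity component of $\widehat A$. Hence $\widehat A$ is totally disconnected.

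A compact subset of $G$ lies in $CK$ for some compact, $K$-invariant neighbourhood $C$ of the identity in $A$. By van Dantzig's theorem \cite[(7.7)]{hr}, the neighbourhood $\{\chi:\max_C|\chi-1|<1\}$ of the identity in $\widehat A$ contains an open subgroup $L$. No non-trivial subgroup of the circle lies within distance $1$ of $1$, so $C$ is contained in the compact group $L^\perp$. Thus $C$ generates a compact, open, $K$-invariant subgroup $A_C$ of $A$, and $K\ltimes A_C$ is as required.
\end{proof}

The following is the compact case of Ruan's theorem \cite{ruan}. The argument is the familiar one, based on the unitary in Fell's absorption principle.

\begin{lemma}\label{lem:compact}
If $H$ is a compact group, then $\FB(H)$ has an approximate diagonal $(d_V)$ with $\norm{d_V}=1$ and $m(d_V)=1$.
\end{lemma}

\begin{proof}
Let $V$ run through the conjugation-invariant open neighbourhoods of $e$, which form a base at $e$. With $|\cdot|$ denoting Haar measure, put $\xi=|V|^{-1/2}1_V$ and
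\[
  d_V(s,t)=\int_H\xi(s^{-1}xt)\,\xi(x)\,dx=\frac{|V\cap sVt^{-1}|}{|V|}.
\]
This is a positive definite function on $H\times H$ with $d_V(s,s)=1$, so $\norm{d_V}=1$.

Let $u=\ip{\pi(\cdot)\eta}{\zeta}$, where $\pi$ acts on $\mathcal H$. Represent $H\times H$ on $\Ltwo(H,\mathcal H)$ by $(\sigma(s,t)F)(x)=\pi(s)F(s^{-1}xt)$, and put $F_\eta(x)=\xi(x)\eta$ and $F'_\eta(x)=\xi(x)\pi(x)\eta$. Then
\[
  \ip{\sigma(s,t)F_\eta}{F_\zeta}=u(s)\,d_V(s,t),\qquad
  \ip{\sigma(s,t)F'_\eta}{F'_\zeta}=u(t)\,d_V(s,t).
\]
As $\norm{F_\eta}=\norm{F'_\eta}=\norm{\eta}$ and $\norm{F_\eta-F'_\eta}\le\sup_{x\in V}\norm{\pi(x)\eta-\eta}\to0$, and likewise for $\zeta$, we obtain $\norm{[u,d_V]}\to0$.
\end{proof}

We can now prove the theorem of Runde and Spronk.

\begin{theorem}\label{thm:main}
Let $G=K\ltimes A$ be a non-compact group satisfying \emph{(1)} and \emph{(2)}. Then $\FB(G)=\FA(K)\circ q\oplus_{\ell^1}\FA(G)$ is operator amenable, and its operator amenability constant is $5$.
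\end{theorem}

\begin{proof}
\emph{Upper bound.} By Proposition \ref{prop:decomp}, $\mathcal D=\FA(K)\circ q+\FA_c(G)$ is dense in $\FB(G)$. Let $\mathcal F\subseteq\mathcal D$ be finite, and let $\varepsilon>0$. By Lemma \ref{lem:union}, there is a compact open subgroup $H$ off which each $u\in\mathcal F$ agrees with $v_u\circ q$ for some $v_u\in\FA(K)$. For $d\in\FB(H\times H)$ and $d'\in\FB(K\times K)$, define
\[
  W(d,d')(s,t)=
  \begin{cases}
    d(s,t) & \text{if } s,t\in H,\\
    d'(q(s),q(t)) & \text{if } s,t\notin H,\\
    0 & \text{otherwise.}
  \end{cases}
\]
This is $d$, extended by zero, plus $(f\otimes f)\bigl(d'\circ(q\times q)\bigr)$, where $f=1-1_H$ has norm at most $2$. Hence
\[
  \norm{W(d,d')}\le\norm{d}+4\norm{d'}.
\]
Approximating $d$ and $d'$ by sums of elementary tensors shows that $W(d,d')$ lies in $\FB(G)\ptens\FB(G)$. For $u\in\mathcal F$, we read off from the definition that
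\[
  [u,W(d,d')]=W\bigl([u|_H,d],[v_u,d']\bigr).
\]
Use Lemma \ref{lem:compact}, for $H$ and for $K$, to choose $d$ and $d'$ so that the two brackets on the right have norm less than $\varepsilon$ for all $u\in\mathcal F$. Then $w=W(d,d')$ satisfies
\[
  \norm{w}\le5,\qquad m(w)=1,\qquad \norm{[u,w]}<5\varepsilon\quad(u\in\mathcal F).
\]
Since $\mathcal D$ is dense, these elements, indexed by $(\mathcal F,\varepsilon)$, form an approximate diagonal bounded by $5$.

\emph{Lower bound.} For $u=v\circ q+u_0$ with $v\in\FA(K)$ and $u_0\in\FA(G)$, put $\varphi(u)=u(e)$ and $\psi(u)=v(e)$. Both functionals are characters, since $\FA(G)$ is an ideal. The functional $\theta=2\psi-\varphi$ sends $u$ to $v(e)-u_0(e)$, so $\norm{\theta}\le1$ by Proposition \ref{prop:decomp}. Hence $\theta\otimes\theta$ has norm at most $1$ in $\Wst(G)\vtens\Wst(G)$.

Let $(w_\alpha)$ be any approximate diagonal. Then $(\varphi\otimes\varphi)(w_\alpha)=\varphi(m(w_\alpha))\to1$, and likewise $(\psi\otimes\psi)(w_\alpha)\to1$. Taking $u\in\FA(G)$ with $u(e)=1$, we get $(\varphi\otimes\psi)(w_\alpha)=(\varphi\otimes\psi)([u,w_\alpha])\to0$, and likewise $(\psi\otimes\varphi)(w_\alpha)\to0$. Therefore
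\[
  \norm{w_\alpha}\ge\bigl|(\theta\otimes\theta)(w_\alpha)\bigr|\longrightarrow 4+1=5.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:only}
Hypothesis (2) enters the proof of Theorem \ref{thm:main} only through the conclusions of Proposition \ref{prop:decomp} and Lemma \ref{lem:union}.
\end{remark}

\section{The rigid $p$-adic motion groups}\label{sec:padic}

Let $\Op$ denote the ring of $p$-adic integers. The examples of \cite{rs2} are the groups $G_{p,n}=K\ltimes A$ with $K=\mathrm{GL}(n,\Op)$ and $A=\Qp^n$. They satisfy (2) by \cite{mp}, but this computation can be bypassed. Put
\[
  A_j=p^{-j}\Op^n\quad(j\in\mathbb Z),\qquad
  K_j=1+p^j\mathrm{M}_n(\Op),\quad H_j=K\ltimes A_j\quad(j\ge1).
\]
The $K_j$ are open normal subgroups of $K$ forming a base at $e$. The compact open subgroups $H_j$ increase to $G_{p,n}$, so the conclusion of Lemma \ref{lem:union} is evident. The decomposition follows from an averaging argument of a kind familiar from the theory of Jacquet modules.

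\begin{proposition}
For every prime $p$ and every $n\ge1$, the conclusion of Theorem \emph{\ref{thm:main}} holds for $G=G_{p,n}$.
\end{proposition}

\begin{proof}
By Remark \ref{rem:only}, it suffices to show that each $u=\ip{\pi(\cdot)\xi}{\eta}$ belongs to the closed subspace $X$ from the first paragraph of the proof of Proposition \ref{prop:decomp}. By density, we may suppose that some $K_r$ fixes $\xi$ and $\eta$. As $K_r$ is normal in $K$, we then have $u(hah^{-1}k)=u(ak)$ for $h\in K_r$, $a\in A$ and $k\in K$.

If $a\in A_l\setminus A_{l-1}$, then $\mathrm{M}_n(\Op)a=A_l$, so the $K_r$-orbit of $a$ is $a+A_{l-r}$. Hence $u$ is constant on every coset of $A_j$ outside $H_{j+r}$. Let $P_j$ be the projection onto the $A_j$-fixed vectors. Then $u_j=\ip{\pi(\cdot)\xi}{P_j\eta}$ is the average of $u$ over the cosets of $A_j$, so $u-u_j\in\FA_c(G)$. The $P_j$ decrease to the projection $P$ onto the $A$-fixed vectors, so $u_j$ converges in norm to $\ip{\pi(\cdot)\xi}{P\eta}\in\FA(K)\circ q$. Thus $u\in X$.
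\end{proof}

\begin{example}
For $G_{p,n}$ the approximate diagonal can be written down. The group $N_j=K_{2j}\ltimes A_{-j}$ is the kernel of the affine action of $H_j$ on the finite set $A_j/A_{-j}$, so it is open and normal in $H_j$. Let $\mathcal P_j$ be the finite partition of $G_{p,n}$ into the cosets of $N_j$ in $H_j$ and the sets $q^{-1}(kK_j)\setminus H_j$ with $k\in K$. Taking $H=H_j$, we find
\[
  w_j=W(d_{N_j},d_{K_j})=\sum_{E\in\mathcal P_j}1_E\otimes1_E ,
\]
so $\norm{w_j}\le5$ and $m(w_j)=1$. The functions $u=v\circ q+u_0$, with $v$ and $u_0$ locally constant and $u_0$ compactly supported, are dense in $\FB(G_{p,n})$. For large $j$, such a $u$ is constant on each member of $\mathcal P_j$, and then $[u,w_j]=0$. Thus the sequence $(w_j)$ is an approximate diagonal.
\end{example}

\end{document}
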